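\documentclass[11pt,reqno]{article}
\usepackage{latexsym,amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\pf}{\noindent{\sl Proof}. \ }
\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title{Analysis of anomalous localized resonance on ellipses using a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ando and Kang on the exact rate of anomalous localized resonance on ellipses. We first show that one reflection in the interface reduces the transmission problem to a two-term functional equation, which is solved by dividing Fourier coefficients. We then read off from the solution both the blow-up rate of the energy and the boundedness of the field far from the ellipse. The proof uses neither layer potentials nor spectral theory. We also give brief proofs of the accompanying estimates on general smooth domains and on balls.
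\end{abstract}

\section{Introduction}\label{sec1}

Anomalous localized resonance is the blow-up of an electric field in a limited region as the loss in a plasmonic material vanishes. It was discovered on coated disks \cite{NMM} and later related to cloaking \cite{MN}. Ando and Kang \cite{AK} proved that it also takes place on a solid ellipse and determined its exact rate, using the spectral theory of the Neumann-Poincar\'e (NP) operator. The aim of this paper is to obtain their theorem from an elementary formula for the solution.

To describe the problem, let $\Omega$ be a bounded domain in $\Rbb^d$ ($d=2,3$) with dielectric constant $\epsilon_c+i\delta$, $\delta>0$, in a matrix with dielectric constant $\epsilon_m>0$. The essential spectrum $\{0\}$ of the NP operator corresponds to $\epsilon_c=-\epsilon_m$, and this is the case we consider. Division by $\epsilon_m$ only rescales $\delta$ and the source, so we take
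\[
\epsilon=\begin{cases} -1+i\delta &\mbox{in }\Omega,\\ 1&\mbox{in }\Rbb^d\setminus\overline\Omega.\end{cases}
\]
For a dipole of moment $a\in\Rbb^d\setminus\{0\}$ placed at $z\notin\overline\Omega$, the potential $u_\delta$ solves
\beq\label{trans}
\nabla\cdot\epsilon\nabla u=a\cdot\nabla\delta_z\quad\mbox{in }\Rbb^d,\qquad u(x)=O(|x|^{1-d})\quad\mbox{as }|x|\to\infty .
\eeq
Let $\Gamma$ be the fundamental solution of the Laplacian and let $F_z(x):=a\cdot\nabla\Gamma(x-z)$, so that $\Delta F_z=a\cdot\nabla\delta_z$. The equation in \eqref{trans} means that $u-F_z\in H^1_{\rm loc}(\Rbb^d)$ is harmonic off $\p\Omega$ and that
\beq\label{transcon}
u|_+=u|_-,\qquad \p_\nu u|_+=(-1+i\delta)\,\p_\nu u|_-\quad\mbox{on }\p\Omega,
\eeq
where $+$ and $-$ mark the exterior and interior traces. The question is how fast $\|\nabla u_\delta\|_{L^2(\Omega)}$ grows as $\delta\to0$.

The answer for ellipses is \cite[Theorems 5.2 and 5.3]{AK}, stated below as Theorems \ref{thm:rate} and \ref{thm:bound}. The proof in \cite{AK} symmetrizes the NP operator, expands $\Gamma$ in its eigenfunctions, and compares the energy with a norm of the density. It then imports the eigenfunctions of the ellipse and their single layer potentials, normalizes them, and differentiates these potentials along the dipole. We need none of these steps. In elliptic coordinates the dipole potential consists of a geometric series $G$ and its mirror image. The transmission conditions are met by symmetry once we solve
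\[
\tfrac{i\delta}{2}\,H(\rho,\omega)+\big(1-\tfrac{i\delta}{2}\big)H(\rho-2\rho_0,-\omega)=G(\rho,\omega),
\]
where $\rho_0$ is the elliptic radius of $\Omega$. This takes one division for each Fourier coefficient, and Green's and Parseval's formulas then give the energy. The equation also shows where the thresholds in the two theorems come from.

Much of the related work relies on layer potentials. They were applied to anomalous resonance on coated disks in \cite{ACKLM}, on confocal ellipses in \cite{CKKL}, and on elastic ellipses in \cite{AJKKY}. Their series representation through conformal maps was developed in \cite{JL} and recently used for noncircular shells in \cite{Al}. The ideas we use instead are older. Separation of variables in elliptic coordinates is classical; see \cite{St} for series and image solutions for a dielectric elliptic cylinder, and \cite{CKKL} for the expansion of a dipole in elliptic harmonics. Image sources underlie the analysis in \cite{NMM, MN}, reflections are the basis of Nguyen's approach to sign-changing coefficients \cite{Ng}, and the reduction of transmission problems to functional equations is treated systematically in \cite{MR}. What we contribute is the short route from \eqref{trans} to the series \eqref{series} below. That series, and the index at which we cut it, are the same as in \cite{AK}.

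The plan of the paper is the following. In section \ref{sec2} we write the dipole potential in elliptic coordinates, and in section \ref{sec3} we solve \eqref{trans} on ellipses. The two theorems on ellipses are proved in subsection \ref{sec:ell}. Subsection \ref{sec:other}, on which they do not depend, treats general smooth domains and balls.

\section{Elliptic coordinates and the dipole potential}\label{sec2}

We use the following conventions.
\begin{itemize}
\item $A\lesssim B$ stands for $A\le CB$ with $C$ independent of $\delta$, of the index $n$ and of the point $x$. We write $A\sim B$ if $A\lesssim B\lesssim A$.
\item We identify $\Rbb^2$ with $\Cbb$. The elliptic coordinates $\rho=\rho_x\ge0$ and $\omega\in\Rbb/2\pi\mathbb{Z}$ of $x$ are defined by $x=R\cosh\zeta$, $\zeta=\rho+i\omega$, where $R>0$ is fixed. They are conformal for $\rho>0$.
\item The ellipse is $\Omega=\{\rho<\rho_0\}$, and $z=R\cosh\zeta_z$ with $\rho_z=\Re\zeta_z>\rho_0>0$. We put $q:=e^{-2\rho_0}$.
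\item $\zeta^*:=(2\rho_0-\rho)+i\omega$ is the reflection of $\zeta$ in the interface $\rho=\rho_0$.
\end{itemize}

In complex notation $F_z(x)=\frac1{2\pi}\Re\frac{a}{x-z}$. We have the partial fraction decomposition
\[
\frac{\sinh\zeta_z}{\cosh\zeta_z-\cosh\zeta}=1+\frac1{e^{\zeta_z-\zeta}-1}+\frac1{e^{\zeta_z+\zeta}-1},
\]
since both sides equal $\frac{w(W^2-1)}{(W-w)(Ww-1)}$ with $W=e^{\zeta_z}$ and $w=e^\zeta$. So, with $c:=-a/(2\pi R\sinh\zeta_z)\ne0$,
\beq\label{F}
F_z(x)=\Re c+G(\zeta)+G(-\zeta),\qquad G(\zeta):=\Re\frac{c}{e^{\zeta_z-\zeta}-1}.
\eeq
In the half plane $\rho<\rho_z$ the geometric series gives
\beq\label{G}
G(\zeta)=\sum_{n=1}^\infty e^{n\rho}\big(g_n^+\cos n\omega+g_n^-\sin n\omega\big),
\eeq
where the real numbers $g_n^\pm$ are defined by $g_n^+-ig_n^-=ce^{-n\zeta_z}$.

\section{Representation of the solution by reflection}\label{sec3}

Let $\alpha:=i\delta/2$ and $\beta:=1-i\delta/2$, so that $\alpha+\beta=1$ and $\alpha-\beta=-1+i\delta$. Define
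\beq\label{H}
H(\zeta):=\sum_{n=1}^\infty e^{n\rho}\big(h_n^+\cos n\omega+h_n^-\sin n\omega\big),\qquad h_n^\pm:=\frac{g_n^\pm}{\alpha\pm\beta q^n}.
\eeq
Since $|\alpha\pm\beta q^n|^2=q^{2n}+\frac{\delta^2}4(1\mp q^n)^2\sim q^{2n}+\delta^2$, we have
\beq\label{size}
|h_n^+|^2+|h_n^-|^2\sim\frac{e^{-2n\rho_z}}{\delta^2+q^{2n}}.
\eeq
Hence, for each $\delta>0$, $H$ is harmonic in $\rho<\rho_z$ and is $O(e^\rho)$ as $\rho\to-\infty$. Replacing $\zeta$ by $-\zeta^*=(\rho-2\rho_0)-i\omega$ multiplies $h_n^\pm$ by $\pm q^n$. Therefore
\beq\label{func}
\alpha H(\zeta)+\beta H(-\zeta^*)=G(\zeta),\qquad\rho<\rho_z.
\eeq

\begin{theorem}\label{thm:rep}
On the ellipse $\Omega$ the unique solution of \eqref{trans} is
\beq\label{sol}
u_\delta(x)=\Re c+\begin{cases}
H(\zeta)+H(-\zeta), &\rho\le\rho_0,\\
G(\zeta)+\alpha H(-\zeta)+\beta H(\zeta^*), &\rho>\rho_0.
\end{cases}
\eeq
\end{theorem}

\pf
Let
\beq\label{U}
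U(\zeta):=H(\zeta)+H(-\zeta)=2\sum_{n=1}^\infty\big(h_n^+\cosh n\rho\cos n\omega+h_n^-\sinh n\rho\sin n\omega\big).
\eeq
The $n$th term is a combination of the real and imaginary parts of $\cosh n\zeta$, which is a polynomial in $x$. The series converges uniformly near $\overline\Omega$, so \eqref{sol} is harmonic in $\Omega$. Outside $\Omega$ we have, by \eqref{F},
\beq\label{out}
u_\delta-F_z=\alpha H(-\zeta)+\beta H(\zeta^*)-G(-\zeta),
\eeq
which is harmonic and is $O(e^{-\rho})=O(|x|^{-1})$.

For $\rho_0<\rho<\rho_z$, \eqref{func} turns the second line of \eqref{sol} into $\alpha U(\zeta)+\beta U(\zeta^*)$. The reflection fixes the interface and reverses $\p_\rho$. So on the interface this function equals $(\alpha+\beta)U=U$, and its $\rho$-derivative equals $(\alpha-\beta)\p_\rho U=(-1+i\delta)\p_\rho U$. This is \eqref{transcon}.

Finally, the difference $v$ of two solutions satisfies $\int\epsilon|\nabla v|^2dx=0$ by Green's formula. The imaginary part gives $\nabla v=0$ in $\Omega$, and the real part then gives $\nabla v=0$ outside. Since $v$ decays, $v=0$. \qed

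\medskip
In \cite{AK} the spectral parameter $\lambda=-\alpha/(2\beta)$ is replaced by $i\delta$ for convenience. We do not need this replacement, but our proofs cover it too. For any non-real dielectric constant $\epsilon_\Omega$ of the ellipse, take $\alpha=(1+\epsilon_\Omega)/2$ and $\beta=(1-\epsilon_\Omega)/2$. Then $\alpha\pm\beta q^n=(\pm q^n-2\lambda)/(1-2\lambda)$. So if $\lambda=i\delta$ and $\delta\le1$, \eqref{size} still holds and nothing else changes.

\section{Resonance at the essential spectrum}\label{sec4}

\subsection{Anomalous localized resonance on ellipses}\label{sec:ell}

The following is the main theorem of \cite{AK}.

\begin{theorem}\label{thm:rate}
Let $\Omega$ be the ellipse $\{\rho<\rho_0\}$. As $\delta\to0$,
\beq\label{rate}
\|\nabla u_\delta\|_{L^2(\Omega)}^2\sim
\begin{cases}
\delta^{-3+\rho_z/\rho_0}|\log\delta| &\mbox{if }\rho_0<\rho_z<3\rho_0,\\
|\log\delta|^2 &\mbox{if }\rho_z=3\rho_0,\\
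1 &\mbox{if }\rho_z>3\rho_0.
\end{cases}
\eeq
\end{theorem}

In particular, the dissipated power $\delta\|\nabla u_\delta\|^2_{L^2(\Omega)}$ tends to infinity if $\rho_z\le2\rho_0$ and to zero otherwise. The next theorem says that the resonance is localized.

\begin{theorem}\label{thm:bound}
Let $\Omega$ be as above. For all $\delta>0$ and all $x$ with $\rho_x+\rho_z>4\rho_0$,
\beq\label{bound}
|u_\delta(x)-F_z(x)|\lesssim\sum_{n=1}^\infty e^{-n(\rho_x+\rho_z-4\rho_0)}.
\eeq
Consequently, if $\overline\rho>4\rho_0-\rho_z$, then $u_\delta-F_z$ is bounded on $\{\rho_x\ge\overline\rho\}$ uniformly in $\delta$.
\end{theorem}

Although the proofs do not use it, the case $\delta=0$ of \eqref{func} explains both thresholds. In that case $H(\zeta)=G(\overline\zeta+2\rho_0)$, which has an image dipole on the line $\rho=\rho_z-2\rho_0$. This image obstructs the first line of \eqref{sol} exactly when $\rho_z\le3\rho_0$. Its reflection, the singularity of $H(\zeta^*)$, lies on $\rho=4\rho_0-\rho_z$.

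\medskip
\noindent{\sl Proof of Theorem \ref{thm:rate}}.
Let $s:=\rho_z/\rho_0>1$. By conformality, $\p_\nu U\,d\sigma=\p_\rho U\,d\omega$ on $\p\Omega$. Green's formula, Parseval's formula and \eqref{U} yield
\[
\|\nabla u_\delta\|_{L^2(\Omega)}^2=\int_0^{2\pi}\overline U\,\p_\rho U\Big|_{\rho=\rho_0}d\omega
=2\pi\sum_{n=1}^\infty n\sinh(2n\rho_0)\big(|h_n^+|^2+|h_n^-|^2\big).
\]
Since $\sinh(2n\rho_0)\sim q^{-n}$ and $e^{-2n\rho_z}=q^{ns}$, it follows from \eqref{size} that
\beq\label{series}
\|\nabla u_\delta\|_{L^2(\Omega)}^2\sim\sum_{n=1}^\infty\frac{nq^{n(s-1)}}{\delta^2+q^{2n}}.
\eeq

For $\delta\le q$, choose $N\ge1$ with $q^{N+1}<\delta\le q^N$. Then $q^N\sim\delta$, $N\sim|\log\delta|$, and the denominator in \eqref{series} is comparable to $q^{2\min(n,N)}$. The terms with $n>N$ thus have a sum comparable to
\[
q^{N(s-3)}\sum_{k=1}^\infty(N+k)q^{k(s-1)}\sim Nq^{N(s-3)},
\]
which is the size of the $N$th term. Hence
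\[
\|\nabla u_\delta\|_{L^2(\Omega)}^2\sim\sum_{n=1}^N nq^{n(s-3)}.
\]
If $s<3$, this sum lies between its last term $Nq^{N(s-3)}$ and $(1-q^{3-s})^{-1}$ times that term. If $s=3$, it equals $N(N+1)/2$. If $s>3$, it is a partial sum of a convergent positive series. These are the three cases of \eqref{rate}. \qed

\medskip
\noindent{\sl Proof of Theorem \ref{thm:bound}}.
Note that $|\alpha|,|\beta|\le1+\delta\le q^{-n}(\delta+q^n)$. By \eqref{G} and \eqref{size}, the $n$th coefficients of $G$, $H$, $\alpha H$ and $\beta H$ are therefore all $\lesssim q^{-n}e^{-n\rho_z}=e^{n(2\rho_0-\rho_z)}$. The function $u_\delta-F_z$ is given by \eqref{out} outside $\Omega$, and by $(H-G)(\zeta)+(H-G)(-\zeta)$ in $\overline\Omega$. In both cases every argument has real part at most $2\rho_0-\rho_x$. Estimating the series term by term gives \eqref{bound}. The last assertion follows because the right-hand side of \eqref{bound} decreases in $\rho_x$. \qed

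\subsection{Resonance on smooth domains and on balls}\label{sec:other}

For completeness we prove the other two estimates at the essential spectrum, \cite[Theorems 5.1 and 5.4]{AK}. For the first we work in the energy space, as in Poincar\'e's variational problem \cite{KPS}. Let $V$ be the Hilbert space of functions with gradient in $L^2(\Rbb^d)$, modulo constants, and let $H_0^{-1/2}(\p\Omega)$ be the space of densities in $H^{-1/2}(\p\Omega)$ with mean zero. The NP operator $\Kcal^*$ appears only in the hypothesis. To translate that hypothesis we use the standard fact (see \cite{KPS, Mc}) that the single layer potential $\Scal[\varphi]=\Gamma*(\varphi\,d\sigma)$ of $\varphi\in H_0^{-1/2}(\p\Omega)$ lies in $V$ and satisfies $\p_\nu\Scal[\varphi]|_\pm=(\pm\frac12I+\Kcal^*)[\varphi]$.

\begin{theorem}
Let $\p\Omega$ be $C^{1,\gamma}$ for some $\gamma>0$, and assume that $0$ is not an eigenvalue of $\Kcal^*$ on $H_0^{-1/2}(\p\Omega)$. Then $\delta\|\nabla u_\delta\|_{L^2(\Omega)}\to0$ as $\delta\to0$.
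\end{theorem}

\pf
By \eqref{trans}, the function $v_\delta:=\delta(u_\delta-F_z)\in V$ satisfies
\beq\label{weak}
\int_{\Rbb^d}\epsilon\nabla v_\delta\cdot\nabla\overline\phi\,dx=\delta(2-i\delta)\int_\Omega\nabla F_z\cdot\nabla\overline\phi\,dx,\qquad\phi\in V.
\eeq
Take $\phi=v_\delta$ and multiply by $\delta-2i$. Since $\Re[(\delta-2i)\epsilon]=\delta$ on both sides of $\p\Omega$, we obtain
\beq\label{apriori}
\|\nabla v_\delta\|_{L^2(\Rbb^d)}^2\le(4+\delta^2)\Big|\int_\Omega\nabla F_z\cdot\nabla\overline{v_\delta}\,dx\Big|.
\eeq
So $v_\delta$ is bounded in $V$ as $\delta\to0$. By \eqref{weak}, any weak limit $v$ is harmonic off $\p\Omega$ and satisfies $\p_\nu v|_+=-\p_\nu v|_-$. The jump $\varphi=-2\p_\nu v|_-$ of its normal derivative has mean zero. The function $v-\Scal[\varphi]\in V$ is harmonic in $\Rbb^d$, hence constant. It follows that $2\Kcal^*[\varphi]=\p_\nu v|_++\p_\nu v|_-=0$, so $\varphi=0$ and $v=0$ in $V$. Thus $v_\delta\to0$ weakly, and the right-hand side of \eqref{apriori} tends to $0$. Since $\|\nabla F_z\|_{L^2(\Omega)}$ is finite, the theorem follows. \qed

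\begin{theorem}
If $\Omega$ is a ball in $\Rbb^3$, then $\|\nabla u_\delta\|_{L^2(\Omega)}$ is bounded uniformly in $\delta>0$.
\end{theorem}

\pf
After a translation and a dilation, $\Omega$ is the unit ball. In $|x|<|z|$ write $F_z=\sum_{n\ge0}f_n$, where $f_n$ is a homogeneous harmonic polynomial of degree $n$. Let $t_n:=(2n+1)/(1+in\delta)$. The function
\[
\sum_{n\ge0}t_nf_n\quad\mbox{in }\Omega,\qquad F_z+\sum_{n\ge1}(t_n-1)|x|^{-2n-1}f_n\quad\mbox{outside }\Omega
\]
satisfies \eqref{transcon}, because $t_0=1$ and $n-(n+1)(t_n-1)=(-1+i\delta)nt_n$. It is $O(|x|^{-2})$ at infinity, so it is $u_\delta$ by the uniqueness argument in Theorem \ref{thm:rep}. The gradients $\nabla f_n$ are orthogonal in $L^2(\Omega)$ and $|t_n|\le2n+1$. Therefore
\[
\|\nabla u_\delta\|_{L^2(\Omega)}\le\|\nabla(F_z+2x\cdot\nabla F_z)\|_{L^2(\Omega)},
\]
and the right-hand side is finite and independent of $\delta$. \qed

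\end{document}
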